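\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}

\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ul}{\underline}
\newcommand{\ntn}{n\times n}
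\newcommand{\sts}{s\times s}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\edom}{edom}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Realizations on a single matrix level]{Realizations of Non-Commutative Rational Functions on a Single Matrix Level: The Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porat and Vinnikov proved that the domain of a non-commutative (nc) rational function is the invertibility set of the pencil in any of its minimal realizations. They also identified it with the stable extended domain, which tests a point on generic matrices of infinitely many sizes. We show that one size is enough. If the function has McMillan degree $\ell$ and $n\ge\max(\ell-1,2)$, then its evaluation on generic $\ntn$ matrices is regular exactly where the minimal pencil is invertible, and the least common denominator of the minors of this evaluation is the determinant of the pencil. This holds over every field. The threshold is optimal for every $\ell\ge2$, and its linear growth is necessary already in two variables. As a byproduct, a full $\ell\times\ell$ pencil is invertible on generic matrices of every size $n\ge\ell/2$, which improves the bound $\ell-1$ of Derksen and Makam.
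\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A non-commutative (nc, for short) rational function $\fR$ over a field $\KK$ is an element of the free skew field in variables $x_1,\ldots,x_d$. It is represented by many nc rational expressions, and its domain $\dom(\fR)$ consists of the tuples of square matrices on which at least one of them can be evaluated. State space realizations replace this family of expressions by a single linear pencil. See \cite{BGM} for functions regular at a scalar point, and \cite{CR,V2,PV1} for arbitrary ones.

On a fixed matrix level there is a more elementary notion of regularity. Evaluating $\fR$ on generic $\ntn$ matrices gives a matrix $\fR[n]$ of commutative rational functions. The set $\edom_n(\fR)$ where all of its entries are regular is called the \textbf{extended domain}, and it contains $\dom_n(\fR)$. Kaliuzhnyi-Verbovetskyi and Vinnikov \cite[Theorem 3.1]{KV} asserted, for functions regular at the origin, that the extended domain is the invertibility set of the minimal pencil. Vol\v{c}i\v{c} \cite{V1} found a counterexample with $n=1$. He repaired the statement by passing to the \textbf{stable extended domain}
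$$\edom^{st}_n(\fR)=\big\{\ul X: I_m\otimes\ul X\in\edom_{mn}(\fR)\text{ for every }m\in\NN\big\},$$
and showed that this set is $\dom_n(\fR)$ when $\fR$ is regular at a scalar point; see also \cite[Corollary 5.9]{V2}. The general result is due to Porat and Vinnikov. Below, $\Omega(\cR)$ denotes the invertibility set of the pencil of a realization $\cR$.

\begin{introthm}[\cite{PV2}, Theorem 4.7 and Corollary 5.5]\label{thm:PV}
Let $\cR$ be a minimal nc Fornasini--Marchesini realization of $\fR$, centred at a point of $\dom_s(\fR)$. Then for every $n\in\NN$,
$$\edom^{st}_n(\fR)=\dom_n(\fR)=\big\{\ul X\in(\KK^{\ntn})^d: I_s\otimes\ul X\in\Omega_{sn}(\cR)\big\}.$$
\end{introthm}

Thus a point where the pencil is singular is a singularity of $\fR[mn]$, after amplification, for some $m$. The theorem gives no bound on $m$, and it does not determine the poles of $\fR[n]$ for any single $n$. The nearest result on a single level that we know of is due to Helton, Klep and Vol\v{c}i\v{c} \cite{HKV}: in characteristic $0$, the determinant of an irreducible monic pencil is irreducible on all large levels. The bound obtained there is exponential in the size of the pencil.

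The purpose of this paper is to remove the stabilization from Theorem \ref{thm:PV}, and to find the exact level from which this is possible.

\medskip\noindent
\textbf{\underline{Outline and Main Results:}}
If the realization in Theorem \ref{thm:PV} has state space dimension $L$, then $\ell=L/s$ is an integer that does not depend on the centre. It is called the \textbf{McMillan degree} of $\fR$ (cf.\ \cite{PV1}). It is also the least size of a representation
$$\fR=c\,M(\ul x)^{-1}b(\ul x),$$
with a constant row $c$, a square pencil $M$ and a column pencil $b$. These representations are discussed in Section \ref{sec:real}, and both facts are recovered in Corollary \ref{cor:all}. Put
$$n_0(1)=1,\qquad n_0(2)=2,\qquad n_0(\ell)=\ell-1\quad(\ell\ge3).$$
Our main result, proved in Section \ref{sec:main}, is the following.

\begin{introthm}[Theorem \ref{thm:main}, Corollary \ref{cor:all}]\label{thm:A}
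Let $\fR$ be a non-constant nc rational function of McMillan degree $\ell$ over any field $\KK$. Write $\fR=cM^{-1}b$ with $M$ of size $\ell$, and let $\cR$ be as in Theorem \ref{thm:PV}. Then for every $n\ge n_0(\ell)$,
$$\edom_n(\fR)=\dom_n(\fR)=\big\{\ul X:\det M(\ul X)\ne0\big\}=\big\{\ul X: I_s\otimes\ul X\in\Omega_{sn}(\cR)\big\}.$$
If this set is non-empty, as it always is for infinite $\KK$, then the least common denominator of the minors of $\fR[n]$ is the determinant of $M$ on generic $\ntn$ matrices.
\end{introthm}

The last assertion says that no cancellation takes place, even when multiplicities are counted. Theorem \ref{thm:A} implies Theorem \ref{thm:PV} by amplification, and its proof does not use Theorem \ref{thm:PV}. Evaluations over stably finite algebras, also treated in \cite{PV2}, are not considered here.

In Section \ref{sec:sharp} we show that the threshold cannot be lowered. Let $\nu_d(\ell)$ be the least $\nu\in\NN$ such that $\edom_n(\fR)=\dom_n(\fR)$ for all $n\ge\nu$ and all $\fR$ in $d$ variables of McMillan degree at most $\ell$.

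\begin{introthm}[Corollary \ref{cor:sharp}]\label{thm:B}
Over every field, $\nu_d(\ell)=n_0(\ell)$ whenever $d\ge\max(\ell-1,2)$. For all $d\ge2$ and $\ell\ge3$,
$$\frac{d-1}{d+1}\,(\ell-2)<\nu_d(\ell)\le\ell-1.$$
\end{introthm}

We do not determine the exact value of $\nu_d(\ell)$ for $2\le d\le\ell-2$.

The main work is to show that the matrices $\left[\begin{smallmatrix}M\\ c\end{smallmatrix}\right]$ and $[M\ \,b]$ cannot lose rank along a hypersurface on level $n$. This is done in Section \ref{sec:codim}. It relies on Section \ref{sec:kernels}, where we differentiate kernel vectors over the generic division algebra. That section also gives a result of independent interest.

\begin{introthm}[Theorem \ref{thm:half}]\label{thm:C}
An $\ell\times\ell$ pencil that is invertible at some tuple of matrices is invertible on generic $\ntn$ matrices for every $n\ge\ell/2$.
\end{introthm}

Derksen and Makam \cite[Theorem 1.8]{DM1} proved this for $n\ge\ell-1$. Iwamasa \cite{Iw} recently obtained a bound in terms of the ranks of the coefficients, which again gives $\ell-1$ for general pencils. Lemma \ref{lem:length} below appears in that paper, where it serves a related purpose. Division algebras were brought to such questions in \cite{IQS} and \cite{DM2}.

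\section{Preliminaries}

\noindent\textbf{Notations:} Tuples are underlined, and $e_1,\ldots,e_n$ is the standard basis of $\KK^n$. A \textbf{pencil} of size $a'\times a$ is an expression $N=N_0+\sum_{j=1}^dN_jx_j$ with $N_j\in\KK^{a'\times a}$. Its transpose $N^T$ has the coefficients $N_j^T$. We write
$$N(\ul X)=N_0\otimes I_n+\sum_{j=1}^dN_j\otimes X_j,\qquad N^h(X_0,\ldots,X_d)=\sum_{j=0}^dN_j\otimes X_j.$$
In the second formula the $X_j$ may be rectangular. For a space $U$ of columns and a space $T$ of rows, put
$$N[U]=\sum_{j=0}^dN_jU,\qquad [T]N=\sum_{j=0}^dTN_j.$$
We call $N$ \textbf{expanding} if $\dim N[U]>\dim U$ for every non-zero subspace $U\subseteq\KK^a$.

Suppose that $M$ is square and that $M(\ul Y)$ is invertible for some $\ul Y\in(\KK^{\sts})^d$. Then $M(\ul Y)$ embeds $U\otimes\KK^s$ in $M[U]\otimes\KK^s$, and similarly for rows. Hence for all $U$ and $T$,
\begin{equation}\label{eq:noshrink}
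\dim M[U]\ge\dim U,\qquad \dim\,[T]M\ge\dim T.
\end{equation}

\subsection{NC rational functions and their domains}
We follow the conventions of \cite{PV2}. A nc rational function $\fR$ is a class of nc rational expressions with non-empty matrix domains, where two expressions are identified if they agree wherever both are defined. The set $\dom_n(\fR)\subseteq(\KK^{\ntn})^d$ is the union of the sets $\dom_n(R)$ over $R\in\fR$.

Let $\ul\Xi=(\Xi_1,\ldots,\Xi_d)$ be generic $\ntn$ matrices. If $\dom_n(R)\ne\emptyset$ for some $R\in\fR$, then $\fR[n]:=R(\ul\Xi)$, and $\edom_n(\fR)$ is the set of points of $(\KK^{\ntn})^d$ at which the least common denominator of the entries of $\fR[n]$ does not vanish. Otherwise $\edom_n(\fR)=\emptyset$. Least common denominators are defined up to a non-zero scalar, and they do not change when $\KK$ is extended.

\subsection{Realizations around a matrix centre}
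A \textbf{nc Fornasini--Marchesini realization} $\cR$ centred at $\ul Y\in(\KK^{\sts})^d$ is given by matrices $D\in\KK^{\sts}$, $C\in\KK^{s\times L}$ and linear mappings $\bA_k:\KK^{\sts}\to\KK^{L\times L}$, $\bB_k:\KK^{\sts}\to\KK^{L\times s}$, for $1\le k\le d$. These mappings act blockwise on $sm\times sm$ matrices, and are then written on the right. Put
$$\Lambda(\ul X)=I_{Lm}-\sum_{k=1}^d(X_k-I_m\otimes Y_k)\bA_k,\qquad \Omega_{sm}(\cR)=\{\ul X:\det\Lambda(\ul X)\ne0\},$$
and on $\Omega_{sm}(\cR)$ put
$$\cR(\ul X)=I_m\otimes D+(I_m\otimes C)\Lambda(\ul X)^{-1}\sum_{k=1}^d(X_k-I_m\otimes Y_k)\bB_k.$$
Call a subspace of $\KK^L$ invariant if it is invariant under all $\bA_k(Z)$. The realization is \textbf{observable} if $\ker C$ contains no non-zero invariant subspace. It is \textbf{controllable} if no proper invariant subspace contains the ranges of all $\bB_k(Z)$.

\begin{theorem}[\cite{PV1}, Theorem 2.16, Corollary 2.18 and Theorem 3.3]\label{thm:PV1}
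For every $\ul Y\in\dom_s(\fR)$ there is a controllable and observable realization $\cR$ centred at $\ul Y$ such that, for all $m\in\NN$, we have $\dom_{sm}(\fR)\subseteq\Omega_{sm}(\cR)$ and $\fR=\cR$ on $\dom_{sm}(\fR)$. It is unique up to a change of basis in $\KK^L$.
\end{theorem}

This is the \textbf{minimal} realization of $\fR$ centred at $\ul Y$.

\subsection{The generic division algebra}\label{subsec:UD}
Let $\KK$ be algebraically closed. Let $\Xi=(\Xi_0,\ldots,\Xi_d)$ be $d+1\ge2$ generic $\ntn$ matrices, and let $\FF$ be the field of rational functions in their entries. By a theorem of Amitsur (see \cite[Chapter 3]{Row}), the $\Xi_j$ generate a division algebra $\cD\subseteq\FF^{\ntn}$ over $\KK$. Its centre is $\cZ=\cD\cap\FF I_n$, and
$$\dim_\cZ\cD=n^2,\qquad \cD\otimes_\cZ\FF=\FF^{\ntn}.$$
We need three standard consequences.
\begin{enumerate}
\item[(D1)] If $v_1,\ldots,v_k\in\cD$ are linearly independent over $\cZ$, $a_i\in\cD$, and $\sum_ia_i\zeta v_i=0$ for all $\zeta\in\cD$, then all $a_i=0$. This is the injectivity of $\cD\otimes_\cZ\cD^{op}\to\operatorname{End}_\cZ(\cD)$.
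\item[(D2)] Every $w\in\cD$ satisfies $w(g\Xi g^{-1})=g\,w(\Xi)\,g^{-1}$ for $g\in\GL_n(\KK)$, since the generators do.
\item[(D3)] For every $0\le j\le d$ and $\zeta\in\cD$ there is a $\KK$-derivation $\delta$ of $\cD$ with $\delta\Xi_j=\zeta$, $\delta\Xi_i=0$ for $i\ne j$, and $\delta\cZ\subseteq\cZ$.
\end{enumerate}
For (D3), the prescribed values define a derivation of $\FF$, which we apply entrywise. It preserves scalar matrices. It maps the generators of $\cD$ into $\cD$, and hence maps all of $\cD$ into $\cD$.

\section{Realizations Without a Centre}\label{sec:real}

Representations of the following kind go back to Cohn and Reutenauer \cite{CR}; see also \cite[Corollary 4.8]{PV2}. We need their precise relation to realizations with a matrix centre. From now on $\fR$ is non-constant.

\begin{definition}
A \textbf{pencil realization} of $\fR$ of size $\ell$ consists of $c\in\KK^{1\times\ell}$, an $\ell\times\ell$ pencil $M$ that is invertible at some tuple of matrices over $\KK$, and an $\ell\times1$ pencil $b$, such that $\fR=cM^{-1}b$. It is \textbf{reduced} if
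\begin{enumerate}
\item[(O)] $\dim M[U]>\dim U$ for every non-zero subspace $U\subseteq\ker c$, and
\item[(C)] the pencil $[M\ \,b]^T$ is expanding.
\end{enumerate}
\end{definition}

Pencil realizations exist, even with constant $b$ \cite{CR,HMS}. If $M(\ul X)$ is invertible, then the entries of $M^{-1}$ are represented by expressions defined at $\ul X$. This is \cite[Lemma 3.9]{V1}, whose proof works over any field. Hence
\begin{equation}\label{eq:easy}
\det M(\ul X)\ne0\ \Longrightarrow\ \ul X\in\dom(\fR)\ \text{ and }\ \fR(\ul X)=(c\otimes I)M(\ul X)^{-1}b(\ul X).
\end{equation}
If $\dom_n(\fR)\ne\emptyset$ and $\det M(\ul\Xi)\ne0$, it follows that
\begin{equation}\label{eq:generic}
\fR[n]=(c\otimes I_n)M(\ul\Xi)^{-1}b(\ul\Xi).
\end{equation}
Indeed, every finite extension of $\KK$ embeds in a matrix algebra over $\KK$. So by \eqref{eq:easy} the two sides agree on a Zariski dense set of points over the algebraic closure $\overline\KK$.

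The space $[T][M\ \,b]$ projects onto $[T]M$, and this projection is injective exactly when the former space is the graph of a linear functional on the latter. In view of \eqref{eq:noshrink}, condition (C) therefore fails if and only if there are $T\ne0$ and $u\in\KK^\ell$ with
\begin{equation}\label{eq:notC}
\dim\,[T]M=\dim T,\qquad tb_j=tM_ju\quad(t\in T,\ 0\le j\le d).
\end{equation}

\begin{lemma}\label{lem:reduce}
A pencil realization of $\fR$ of least size is reduced.
\end{lemma}
\begin{proof}
If (O) or (C) fails, then constant changes of bases in the rows and in the columns give
$$M=\begin{bmatrix}M'&*\\0&M''\end{bmatrix}$$
with square diagonal blocks. If (O) fails, we can arrange that $M'$ is non-empty and $c=[0\ \,c'']$. Then $\fR=c''(M'')^{-1}b''$, where $b''$ is the lower block of $b$, and this realization is smaller.

If \eqref{eq:notC} holds, we can arrange that $M''$ is non-empty and $b-Mu=\left[\begin{smallmatrix}b'\\0\end{smallmatrix}\right]$. Then $\fR=cu+c'(M')^{-1}b'$, where $c'$ is the first block of $c$. As $\fR$ is non-constant, $c'\ne0$. Choose $u'$ with $c'u'=cu$. Then $(c',M',b'+M'u')$ is a smaller realization.
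\end{proof}

\begin{proposition}\label{prop:FM}
Let $(c,M,b)$ be a pencil realization of size $\ell$, let $M(\ul Y)$ be invertible with $\ul Y\in(\KK^{\sts})^d$, and put $h=M(\ul Y)^{-1}b(\ul Y)$. Define $\cR$, centred at $\ul Y$ and with $L=s\ell$, by $C=c\otimes I_s$, $D=Ch$ and
$$\bA_k(Z)=-M(\ul Y)^{-1}(M_k\otimes Z),\qquad \bB_k(Z)=M(\ul Y)^{-1}\big(b_k\otimes Z-(M_k\otimes Z)h\big).$$
\begin{enumerate}
\item[1.] $\Omega_{sm}(\cR)=\{\ul X:\det M(\ul X)\ne0\}$, and $\cR(\ul X)=(c\otimes I)M(\ul X)^{-1}b(\ul X)$ on this set.
\item[2.] $\cR$ is observable if and only if \textup{(O)} holds, and controllable if and only if \textup{(C)} holds.
\end{enumerate}
In particular, \textup{(O)} and \textup{(C)} are preserved when $\KK$ is extended.
\end{proposition}
\begin{proof}
Put $\ul Y'=I_m\otimes\ul Y$ and $h'=M(\ul Y')^{-1}b(\ul Y')$. After a permutation of the tensor factors,
$$\Lambda(\ul X)=M(\ul Y')^{-1}M(\ul X),\qquad \sum_k(X_k-Y'_k)\bB_k=M(\ul Y')^{-1}\big(b(\ul X)-M(\ul X)h'\big).$$
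This gives part 1.

\underline{\textbf{Observability:}} If $U$ violates (O), then $M(\ul Y)(U\otimes\KK^s)=M[U]\otimes\KK^s$. So $U\otimes\KK^s$ is an invariant subspace of $\ker C$.

Conversely, let $\cN\subseteq\ker C$ be invariant, so that $(M_k\otimes Z)\cN\subseteq M(\ul Y)\cN$ for all $Z$ and all $k\ge1$. Let $U$ be the smallest subspace with $\cN\subseteq U\otimes\KK^s$. The spaces $(I_\ell\otimes Z)\cN$ span $U\otimes\KK^s$. Hence $cU=0$, and $M(\ul Y)(U\otimes\KK^s)$ contains $M_kU\otimes\KK^s$ for all $k\ge1$. Since $M_0\otimes I_s=M(\ul Y)-\sum_kM_k\otimes Y_k$, it also contains $M_0U\otimes\KK^s$. Thus $\dim M[U]\le\dim U$, and (O) forces $\cN=0$.

\underline{\textbf{Controllability:}} Suppose that \eqref{eq:notC} holds. The non-zero space of rows
$$(T\otimes\KK^{1\times s})M(\ul Y)=[T]M\otimes\KK^{1\times s}$$
is invariant under right multiplication by every $\bA_k(Z)$, and it annihilates $h-u\otimes I_s$. For $\omega\in T\otimes\KK^{1\times s}$ we get
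$$\omega M(\ul Y)\bB_k(Z)=\omega(M_k\otimes Z)(u\otimes I_s-h)=0.$$
So $\cR$ is not controllable.

Conversely, let $\cC$ be a proper invariant subspace containing the ranges of all $\bB_k(Z)$. Put $\cW=\{\omega:\omega M(\ul Y)\cC=0\}\ne0$, and let $T$ be the smallest space with $\cW\subseteq T\otimes\KK^{1\times s}$. Invariance gives $\cW(M_k\otimes Z)\subseteq\cW M(\ul Y)$. The argument above, transposed, gives $\dim\,[T]M=\dim T$. Moreover, for $\omega\in\cW$ and all $Z$,
$$0=\omega M(\ul Y)\bB_k(Z)=\omega(I_\ell\otimes Z)\big(b_k\otimes I_s-(M_k\otimes I_s)h\big).$$
Hence $(tM_k\otimes I_s)h=(tb_k)I_s$ for $t\in T$ and $k\ge1$. The equation $M(\ul Y)h=b(\ul Y)$ then gives the same for $k=0$. So \eqref{eq:notC} holds, with $u$ formed by the $(1,1)$ entries of the $\ell$ blocks of $h$.

The last assertion follows because observability and controllability are rank conditions on products of the matrices $C$, $\bA_k(E_{ij})$ and $\bB_k(E_{ij})$, where the $E_{ij}$ are the matrix units.
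\end{proof}

\section{Kernels over the Generic Division Algebra}\label{sec:kernels}

In this section and the next, $\KK$ is algebraically closed, and we use the notation of Subsection \ref{subsec:UD}. The $k$-dimensional subspaces $U$ with $\dim N[U]\le k'$ form a closed subset of a Grassmannian, defined over $\KK$. By the Nullstellensatz, if there is such a subspace over $\cZ$, then there is one over $\KK$. Thus hypotheses such as ``$N$ is expanding'' remain valid for subspaces of $\cZ^a$.

We begin with an inequality from \cite{Iw}, and include a short proof.

\begin{lemma}[\cite{Iw}, Lemma 2.5]\label{lem:length}
If $\Phi(\zeta)=\sum_{i=1}^ka_i\zeta v_i$, with $a_i,v_i\in\cD$, is a non-zero mapping of $\cD$, then $k\cdot\dim_\cZ\Phi(\cD)\ge n^2$.
\end{lemma}
\begin{proof}
The mappings $\zeta\mapsto\Phi(g\zeta)$, $g\in\cD$, lie in the left $\cD$-span of the $k$ mappings $\zeta\mapsto\zeta v_i$. So they are all left $\cD$-combinations of $t\le k$ of them, say those given by $g_1,\ldots,g_t$. If $\Phi(g_i\zeta)=0$ for all $i$, then $\Phi(\cD\zeta)=0$, and so $\zeta=0$. Thus $\cD$ embeds $\cZ$-linearly in $\Phi(\cD)^t$.
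\end{proof}

The \textbf{support} of a subset of $\cD^a$ is the smallest $\cZ$-subspace $U\subseteq\cZ^a$ such that the subset lies in $U\otimes_\cZ\cD$. Supports of sets of rows are defined in the same way. Every $v\in\cD^a$ can be written as
\begin{equation}\label{eq:support}
v=\sum_{i=1}^ku_iv_i,
\end{equation}
where $u_1,\ldots,u_k$ is a basis of the support of $v$, and $v_1,\ldots,v_k\in\cD$ is a basis of the $\cZ$-span of the entries of $v$.

The next proposition is the key step. It shows that a kernel whose support has dimension less than $n$ always comes from a subspace that the pencil shrinks.

\begin{proposition}\label{prop:support}
Let $N$ be an $a'\times a$ pencil, and regard $N^h(\Xi)$ as a matrix over $\cD$. Let $\cK$ and $\cK'$ be its right and left kernels, and let $U$ and $T$ be their supports.
\begin{enumerate}
\item[1.] $T$ annihilates $N[U]$.
\item[2.] If $\dim U<n$, then $\dim N[U]=\dim U-\dim_\cD\cK$.
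\item[3.] If $\dim T<n$, then $\dim\,[T]N=\dim T-\dim_\cD\cK'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v\in\cK$ be written as in \eqref{eq:support}. Then $k\le\dim U$, and the vectors $u_i$ span $U$ as $v$ varies. Fix $j$. Applying the derivation $\delta$ from (D3) to $N^h(\Xi)v=0$ gives
\begin{equation}\label{eq:diff}
N^h(\Xi)\,\delta v+\sum_{i=1}^k(N_ju_i)\,\zeta v_i=0.
\end{equation}
For $w\in\cK'$ we get $\sum_i(wN_ju_i)\zeta v_i=0$ for all $\zeta$. By (D1), $wN_ju_i=0$. As $N_ju_i$ has central entries, this proves part 1.

It also shows that $N_ju_i$ lies in the range of $N^h(\Xi)$. Choose $g_i\in\cD^a$, independent of $\zeta$, with $N^h(\Xi)g_i=N_ju_i$. By \eqref{eq:diff},
$$\delta v+\sum_ig_i\zeta v_i\in\cK.$$
Let $\mu\in\cZ^{1\times a}$ annihilate $U$, and hence $\cK$. Differentiating $\mu v=0$, we obtain
$$\Phi(\zeta):=\sum_{i=1}^k(\mu g_i)\,\zeta v_i=-\mu\,\delta v=(\delta\mu)\,v.$$
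The row $\delta\mu$ has central entries. Therefore $\Phi(\cD)$ lies in the $\cZ$-span of $v_1,\ldots,v_k$.

Now let $\dim U<n$. Then $k\cdot\dim_\cZ\Phi(\cD)\le k^2<n^2$, so $\Phi=0$ by Lemma \ref{lem:length}, and $\mu g_i=0$ by (D1). Since $\mu$ was arbitrary, $g_i\in U\otimes\cD$. Letting $v$ and $j$ vary, we see that $N^h(\Xi)$ maps $U\otimes\cD$ onto $N[U]\otimes\cD$. The kernel of this map is $\cK$, which proves part 2. Part 3 is proved in the same way, with left and right interchanged.
\end{proof}

By \eqref{eq:noshrink}, applied over the algebraic closure, the following statement contains Theorem \ref{thm:C}.

\begin{theorem}\label{thm:half}
Let $M$ be an $\ell\times\ell$ pencil with $\dim M[U]\ge\dim U$ for all $U\subseteq\KK^\ell$. If $2n\ge\ell$, then $\det M(\ul\Xi)\ne0$ for generic $\ntn$ matrices $\ul\Xi$.
\end{theorem}
\begin{proof}
It suffices to show that $M^h(\Xi)$ is invertible, since
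$$M^h(\Xi)=(I_\ell\otimes\Xi_0)\,M(\Xi_0^{-1}\Xi_1,\ldots,\Xi_0^{-1}\Xi_d).$$
We use induction on $\ell$. If $\dim M[U]=\dim U$ for some proper non-zero $U$, then in suitable bases $M$ is block triangular. Its two square diagonal blocks satisfy the hypothesis, and we are done. So assume that $\dim M[U]>\dim U$ for all proper non-zero $U$. Passing to annihilators, we also have $\dim\,[T]M\ge\dim T$ for all $T$.

Suppose that $M^h(\Xi)$ is singular. Then the supports $U$ and $T$ of its kernels are non-zero. By Proposition \ref{prop:support}, both have dimension at least $n$, and $T$ annihilates $M[U]$. In particular $M[U]$ is proper, and so is $U$. Thus $\ell\ge\dim T+\dim M[U]\ge2n+1$, a contradiction.
\end{proof}

\section{Degeneracy Loci of Expanding Pencils}\label{sec:codim}

\subsection{Deleting one row}
Linearly independent matrices may become dependent when they are applied to any single vector (see \cite{BS}). For at most $n$ elements of $\cD$ this cannot happen.

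\begin{lemma}\label{lem:direction}
If $w_1,\ldots,w_t\in\cD$ are linearly independent over $\cZ$ and $t\le n$, then $w_1e_n,\ldots,w_te_n\in\FF^n$ are linearly independent over $\FF$.
\end{lemma}
\begin{proof}
Let $z$ be a column of $n$ new variables, and suppose that the vectors $w_iz$ are dependent over $\FF(z)$. Passing to a minimal dependent subfamily, we may assume that the relation $\sum_ip_iw_iz=0$ is unique up to a factor. Choose the $p_i$ in $\KK[\Xi,z]$ with no common divisor. Then $p=(p_i)$ is unique up to a factor in $\KK^\times$. By Cramer's rule, the $p_i$ are homogeneous in $z$ of a common degree $r\le t-1<n$.

By (D2) and uniqueness,
$$p(g\Xi g^{-1},gz)=\chi(g)\,p(\Xi,z)\qquad(g\in\GL_n(\KK)),$$
where $\chi$ is a regular character of $\GL_n(\KK)$, that is, a power of the determinant. Since $\chi(\tau I_n)=\tau^r$ for all $\tau\in\KK^\times$, we get $n\mid r$, and so $r=0$. But then $\sum_ip_iw_i=0$ with $p_i\in\FF$, contradicting $\cD\otimes_\cZ\FF=\FF^{\ntn}$.

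As $\KK$ is infinite, the vectors $w_iz_0$ are therefore independent over $\FF$ for some $z_0\in\KK^n$. Choose $g$ with $gz_0=e_n$. The automorphism $\Xi\mapsto g\Xi g^{-1}$ of $\FF$ sends $w_ie_n$ to $gw_iz_0$, and the lemma follows.
\end{proof}

For a tuple $X=(X_0,\ldots,X_d)$ of $\ntn$ matrices, let $X^-$ be obtained by deleting the last row of every $X_j$.

\begin{proposition}\label{prop:row}
Let $N$ be an expanding $(a+1)\times a$ pencil, and let $2n>a$. Then $N^h(\Xi)$ is injective, and
$$\dim_\FF\ker N^h(\Xi^-)\le\max(0,a+1-n).$$
\end{proposition}
\begin{proof}
We use the notation of Proposition \ref{prop:support}. Note that $\cK'\ne0$. We claim that
\begin{equation}\label{eq:T}
\dim T\ge\min(n,a+1).
\end{equation}
Indeed, if $\dim T<n$, then $\dim\,[T]N\le\dim T-1$. Let $U'\subseteq\cZ^a$ be the annihilator of $[T]N$. As $T$ annihilates $N[U']$,
$$\dim U'\ge a+1-\dim T\ge\dim N[U'].$$
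Since $N$ is expanding, $U'=0$, and so $\dim T=a+1$.

Suppose that $\cK\ne0$. Proposition \ref{prop:support} gives $\dim U\ge n$, so $\dim N[U]\ge n+1$ and $\dim T\le a-n$. This contradicts \eqref{eq:T}, because $2n>a$. Hence $N^h(\Xi)$ is left invertible over $\cD$, and therefore injective over $\FF$.

Now $\cK'$ is spanned by a single row $w=(w_1,\ldots,w_{a+1})$. As a matrix over $\FF$, $w$ has rank $n$, so its kernel is the range of $N^h(\Xi)$. A vector $\varphi$ lies in $\ker N^h(\Xi^-)$ exactly when $N^h(\Xi)\varphi=\alpha\otimes e_n$ for some $\alpha\in\FF^{a+1}$. Therefore
$$\ker N^h(\Xi^-)\cong\Big\{\alpha\in\FF^{a+1}:\sum_i\alpha_iw_ie_n=0\Big\}.$$
The $\cZ$-span of the $w_i$ has dimension $\dim T$. By \eqref{eq:T} and Lemma \ref{lem:direction}, the vectors $w_ie_n$ span a space of dimension at least $\min(n,a+1)$.
\end{proof}

\subsection{Hypersurfaces of degeneracy}
The last step of the next proof is a special case of the classification of spaces of matrices of rank two \cite{EH}; we argue directly.

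\begin{theorem}\label{thm:codim}
Let $N$ be an expanding $(a+1)\times a$ pencil, and let $n\ge n_0(a)$. Suppose that
$$\Sigma=\big\{X\in(\KK^{\ntn})^{d+1}: N^h(X)\text{ is not injective}\big\}$$
contains a hypersurface. Then $n=a-1\ge2$, and there are $P\in\GL_{a+1}(\KK)$ and linearly independent $1\times1$ pencils $\lambda_0,\ldots,\lambda_a$ such that
\begin{equation}\label{eq:exceptional}
PN=\begin{bmatrix}\lambda_0I_a\\ \lambda_1\ \cdots\ \lambda_a\end{bmatrix}.
\end{equation}
\end{theorem}
\begin{proof}
\underline{\textbf{Reduction to kernel vectors of rank one:}} We have $2n>a$, so $\Sigma$ is a proper closed set by Proposition \ref{prop:row}. Let $H=\{f=0\}\subseteq\Sigma$, with $f$ irreducible. Then $H$ is a component of $\Sigma$. The connected group $\GL_n(\KK)$ preserves $\Sigma$ under left multiplication, so it preserves $H$.

Write $X=(X^-,y)$, where $y=(y_0,\ldots,y_d)$ consists of the last rows. The polynomial $f$ involves $y$: otherwise, by permuting rows, it would involve no variable at all. So for $X^-$ in a dense open set, the fibre $\{y:f(X^-,y)=0\}$ is a hypersurface and, by Proposition \ref{prop:row},
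$$\dim\ker N^h(X^-)\le\max(0,a+1-n)\le2.$$
Fix such an $X^-$, and identify $\KK^a\otimes\KK^n$ with $\KK^{a\times n}$. A non-zero $\varphi\in\ker N^h(X^-)$ lies in $\ker N^h(X)$ if and only if
$$\sum_{j=0}^dN_j\varphi\,y_j^T=0.$$
The solutions $y$ form a linear space $E_\varphi$ of codimension
$$\dim N[\Ima\varphi]\ge\rank\varphi+1\ge2.$$
The spaces $E_\varphi$ cover the fibre, and a single one cannot do so. Hence $\dim\ker N^h(X^-)=2$ and $n=a-1$. By the definition of $n_0$, we have $a\ge3$.

The classes $[\varphi]$ form a projective line, so the spaces $E_\varphi$ of codimension at least $3$ together fill a set of codimension at least $2$. For the remaining $\varphi$ we have $\rank\varphi=1$ and $\dim N[\Ima\varphi]=2$. Therefore $H$ lies in the closure of
$$\Sigma'=\big\{X: N^h(X)(u\otimes v)=0\text{ for some }u,v\ne0\text{ with }\dim N[\KK u]=2\big\}.$$

\underline{\textbf{A dimension count:}} For $u\in\KK^a$, let $A_u=[N_0u\ \cdots\ N_du]$. Its column space is $C_u=N[\KK u]$. Denote its row space by $\Pi_u$, and let $\Gamma\subseteq\mathbb P^{a-1}$ be the closed set of those $[u]$ for which $\rank A_u=2$.

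The equation $N^h(X)(u\otimes v)=0$ says that $\sum_j\pi_jX_jv=0$ for all $\pi\in\Pi_u$. For a fixed plane $\Pi_u$ and a fixed $[v]\in\mathbb P^{n-1}$, these are $2n$ independent linear conditions on $X$. Hence
$$1\ge\operatorname{codim}\Sigma'\ge2n-(n-1)-\dim\{\Pi_u:[u]\in\Gamma\}.$$
So the family $\{\Pi_u:[u]\in\Gamma\}$ has dimension at least $n=a-1$. It follows that $\Gamma=\mathbb P^{a-1}$, and that $\Pi_u$ is not constant.

\underline{\textbf{The form of $N$:}} If $C_u\cap C_{u'}=0$, then $2=\rank(A_u+A_{u'})=\dim(\Pi_u+\Pi_{u'})$, so $\Pi_u=\Pi_{u'}$. The pairs with $\Pi_u\ne\Pi_{u'}$ are dense, and the condition $C_u\cap C_{u'}\ne0$ is closed. Thus the projective lines $\mathbb P(C_u)$ meet pairwise, and so they are coplanar or concurrent. They are not coplanar, since the $C_u$ span $N[\KK^a]=\KK^{a+1}$ and $a+1\ge4$. So some vector $e\ne0$ lies in every $C_u$.

Modulo $e$, the matrices $A_u$ with $u\ne0$ have rank one. A linear space of such matrices has a common column space or a common row space. Here the column spaces span $\KK^{a+1}/\KK e$, so the row space is common. Thus $Nu\equiv\lambda_0\,Su$ modulo $e$, for a $1\times1$ pencil $\lambda_0$ and an isomorphism $S:\KK^a\to\KK^{a+1}/\KK e$. This is \eqref{eq:exceptional}. Finally, $\rank A_u=2$ means that $\lambda_0$ and $\sum_iu_i\lambda_i$ are independent. As this holds for all $u\ne0$, the pencils $\lambda_0,\ldots,\lambda_a$ are independent.
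\end{proof}

The exceptional form \eqref{eq:exceptional} does not arise from a reduced realization. This is what lowers the threshold from $\ell$ to $\ell-1$.

\begin{cor}\label{cor:coprime}
Let $(c,M,b)$ be a reduced pencil realization of size $\ell$, and let $n\ge n_0(\ell)$. Then neither of the matrices
$$\begin{bmatrix}M(\ul X)\\ c\otimes I_n\end{bmatrix},\qquad \begin{bmatrix}M(\ul X)&b(\ul X)\end{bmatrix}$$
has rank less than $\ell n$ on a whole hypersurface in $(\KK^{\ntn})^d$.
\end{cor}
\begin{proof}
With a new variable $x_{d+1}$, put
$$N'=\begin{bmatrix}M\\ c\,x_{d+1}\end{bmatrix},\qquad N''=[M\ \,b]^T.$$
Since $N'[U]=M[U]\oplus cU$, the pencil $N'$ is expanding by \eqref{eq:noshrink} and (O). The pencil $N''$ is expanding by (C).

Suppose that the first matrix loses rank on a hypersurface $H$. Consider the tuples $(g,gX_1,\ldots,gX_d,X_{d+1})$, with $g$ invertible, $\ul X\in H$ and $X_{d+1}$ arbitrary. They form a set of codimension one on which $(N')^h$ is not injective. So $\ell\ge3$ and $N'$ satisfies \eqref{eq:exceptional}. If $(\rho_1,\ldots,\rho_\ell,\rho)$ is the last row of $P^{-1}$, then
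$$c_ix_{d+1}=\rho_i\lambda_0+\rho\lambda_i\qquad(1\le i\le\ell).$$
The left hand sides span a line, so $\rho=0$ and $\lambda_0$ is a non-zero multiple of $x_{d+1}$. Then the coefficient of $x_{d+1}$ in $N'$ has rank $\ell$. This is absurd, as its rank is $1$.

Suppose that the second matrix loses rank on a hypersurface. After transposing, the same argument shows that $\ell\ge3$ and that $N''$ satisfies \eqref{eq:exceptional}. So there is a hyperplane $V\subseteq\KK^{\ell+1}$ such that $[M\ \,b]v\in\lambda_0\KK^\ell$ for all $v\in V$. It meets $(\ker c)\oplus0$ in a space of dimension at least $\ell-2\ge1$. We obtain a non-zero $u\in\ker c$ with $\dim M[\KK u]\le1$, contradicting (O).
\end{proof}

\section{The Extended Domain: Main Results}\label{sec:main}

The field $\KK$ is arbitrary again. With Corollary \ref{cor:coprime} at hand, the coprimeness argument of classical system theory \cite{Ros} can be applied along each hypersurface.

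\begin{theorem}\label{thm:main}
Let $(c,M,b)$ be a reduced pencil realization of $\fR$ of size $\ell$, and let $n\ge n_0(\ell)$. Then
\begin{equation}\label{eq:main}
\edom_n(\fR)=\dom_n(\fR)=\big\{\ul X\in(\KK^{\ntn})^d:\det M(\ul X)\ne0\big\}.
\end{equation}
This set is non-empty if $\KK$ is infinite. Whenever it is non-empty, $\det M(\ul\Xi)$ is the least common denominator of the minors, of all orders, of $\fR[n]$.
\end{theorem}
\begin{proof}
We have $2n\ge\ell$, so $\det M(\ul\Xi)\ne0$ by Theorem \ref{thm:half}, applied over $\overline\KK$. By \eqref{eq:easy},
$$\{\ul X:\det M(\ul X)\ne0\}\subseteq\dom_n(\fR)\subseteq\edom_n(\fR),$$
and the first set is non-empty if $\KK$ is infinite. If $\dom_n(\fR)=\emptyset$, all three sets are empty. So assume that $\dom_n(\fR)\ne\emptyset$, in which case \eqref{eq:generic} holds.

We compute the denominators over $\overline\KK$, where (O) and (C) still hold by Proposition \ref{prop:FM}. Let $f\in\overline\KK[\ul\Xi]$ be irreducible. Let $\cO$ be the localization of $\overline\KK[\ul\Xi]$ at $(f)$, a discrete valuation ring with field of fractions $Q$. Write $\hat M=M(\ul\Xi)$, $\hat b=b(\ul\Xi)$ and $\hat c=c\otimes I_n$. By Corollary \ref{cor:coprime}, each of $\left[\begin{smallmatrix}\hat M\\ \hat c\end{smallmatrix}\right]$ and $[\hat M\ \,\hat b]$ has a maximal minor that is a unit of $\cO$. Hence:
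\begin{enumerate}
\item[(i)] if $\xi\in Q^{\ell n}$, $\hat M\xi\in\cO^{\ell n}$ and $\hat c\,\xi\in\cO^n$, then $\xi\in\cO^{\ell n}$;
\item[(ii)] $\hat M^{-1}\cO^{\ell n}=\cO^{\ell n}+\hat M^{-1}\hat b\,\cO^n$.
\end{enumerate}
By (i), multiplication by $\hat c$ embeds $\hat M^{-1}\cO^{\ell n}/\cO^{\ell n}$ in $Q^n/\cO^n$. By (ii) and \eqref{eq:generic}, it gives an isomorphism
$$\hat M^{-1}\cO^{\ell n}/\cO^{\ell n}\;\cong\;\big(\fR[n]\,\cO^n+\cO^n\big)/\cO^n.$$
We compare lengths, using the Smith normal form over $\cO$. The length on the left is the multiplicity of $f$ in $\det\hat M$. The length on the right is the multiplicity of $f$ in the least common denominator of the minors of $\fR[n]$. This proves the last assertion.

The module on the right is non-zero exactly when $f$ divides the denominator of some entry of $\fR[n]$. So the least common denominator of the entries has the same irreducible factors as $\det\hat M$, and \eqref{eq:main} follows.
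\end{proof}

We now pass to all levels and to realizations with a matrix centre. Together with Lemma \ref{lem:reduce}, the next corollary completes the proof of Theorem \ref{thm:A}. It also recovers Theorem \ref{thm:PV}, with an explicit amplification.

\begin{cor}\label{cor:all}
Let $(c,M,b)$ be a reduced pencil realization of $\fR$ of size $\ell$, and let $\cR$ be the minimal realization of $\fR$ centred at $\ul Y\in\dom_s(\fR)$. Then $\cR$ has state space dimension $s\ell$. Thus $\ell$ is the McMillan degree of $\fR$, and it is the least size of a pencil realization. Moreover, if $\ul X\in(\KK^{\ntn})^d$ and $m\in\NN$ satisfies $mn\ge n_0(\ell)$, the following are equivalent:
\begin{enumerate}
\item[1.] $\ul X\in\dom_n(\fR)$.
\item[2.] $I_m\otimes\ul X\in\edom_{mn}(\fR)$.
\item[3.] $\det M(\ul X)\ne0$.
\item[4.] $I_s\otimes\ul X\in\Omega_{sn}(\cR)$.
\end{enumerate}
\end{cor}
\begin{proof}
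An expression defined at $\ul X$ is defined at $I_m\otimes\ul X$, so 1 implies 2. Since $\det M(I_m\otimes\ul X)=\det M(\ul X)^m$, Theorem \ref{thm:main} shows that 2 implies 3. By \eqref{eq:easy}, 3 implies 1.

In particular $M(\ul Y)$ is invertible, and the realization of Proposition \ref{prop:FM} has all the properties listed in Theorem \ref{thm:PV1}. It therefore coincides with $\cR$ up to a change of basis. This gives $L=s\ell$ and the equivalence of 3 and 4. All reduced realizations thus have the same size, which is the least size by Lemma \ref{lem:reduce}.
\end{proof}

\begin{remark}
Over $\CC$, a commutative rational function is unbounded near every zero of its reduced denominator. So for $n\ge n_0(\ell)$, a point $\ul X\in(\CC^{\ntn})^d$ lies in $\dom_n(\fR)$ if and only if $\fR$ is bounded on the intersection of $\dom_n(\fR)$ with some Euclidean neighbourhood of $\ul X$.
\end{remark}

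\section{Sharpness of the Threshold}\label{sec:sharp}

Along $\det X_d=0$, the inverse $X_d^{-1}$ has a pole of rank one. The examples below add $n+1$ such poles and then invert the sum. On level $n$ there is room for only $n$ of them.

\begin{theorem}\label{thm:example}
For every field $\KK$, every $d\ge2$ and every $n\in\NN$, there is a nc rational function $\fR$ in $d$ variables, regular at a scalar point and of McMillan degree at most
$$n+2\Big\lceil\frac n{d-1}\Big\rceil,$$
such that $\edom_n(\fR)\ne\dom_n(\fR)$.
\end{theorem}
\begin{proof}
Put $y=x_{d-1}$ and $k=\lceil n/(d-1)\rceil-1$. Write each $1\le t\le n$ as $t=i(d-1)+j$, with $0\le i\le k$ and $1\le j\le d-1$, and set $p_t=y^ix_j$ and $q_t=x_jy^i$. Let $p_0=q_0=1$ and
$$\fR=\Big(\sum_{t=0}^np_t\,x_d^{-1}q_t\Big)^{-1}.$$
This function is regular at the scalar point $\ul X^0=(0,\ldots,0,1)$, where its value is $1$.

\underline{\textbf{The degree:}} Consider the following equations in the unknowns $h_0,\ldots,h_k$, $g_0,\ldots,g_n$ and $f_1,\ldots,f_k$, with the conventions $f_{k+1}=0$ and $g_t=0$ for $t>n$:
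\begin{gather*}
h_i=yh_{i-1}\quad(1\le i\le k),\qquad x_dg_0=h_0,\\
x_dg_t=x_jh_i\quad\big(1\le t=i(d-1)+j\le n\big),\\
f_i=yf_{i+1}+\sum_{j=1}^{d-1}x_jg_{i(d-1)+j}\quad(1\le i\le k),\qquad g_0+yf_1+\sum_{j=1}^{d-1}x_jg_j=1.
\end{gather*}
This is a square system of size $n+2k+2$, whose matrix is a pencil that is invertible at $\ul X^0$. The equations give $g_t=x_d^{-1}q_th_0$ and $\sum_tp_tg_t=1$, so $h_0=\fR$. We have found a pencil realization of the required size, and Corollary \ref{cor:all} bounds the degree.

\underline{\textbf{A point of the extended domain:}} On level $m$ put
$$G_m(\ul\Xi)=\sum_{t=0}^np_t(\ul\Xi)\adj(\Xi_d)\,q_t(\ul\Xi),\qquad\text{so that}\qquad \fR[m]=\det(\Xi_d)\,G_m(\ul\Xi)^{-1}.$$
Let $J$ be the $m\times m$ shift, with $Je_i=e_{i+1}$ for $i<m$ and $Je_m=0$, and let
$$\ul X^{(m)}=(J,J^2,\ldots,J^{d-1},J^T).$$
At this point both $p_t$ and $q_t$ take the value $J^t$, while $\adj(J^T)=\pm e_1e_m^T$. So for $m\le n+1$,
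\begin{equation}\label{eq:G}
G_m(\ul X^{(m)})=\pm\sum_{t=0}^{m-1}e_{t+1}e_{m-t}^T\quad\text{is invertible.}
\end{equation}
In particular $\ul X^{(n)}\in\edom_n(\fR)$.

\underline{\textbf{This point is not in the domain:}} Suppose that $\ul X^{(n)}\in\dom_n(\fR)$. By Corollary \ref{cor:all} and \eqref{eq:easy}, the point $\ul X'=\ul X^{(n)}\oplus\ul X^0$ lies in $\dom_{n+1}(\fR)$, and
$$\fR(\ul X')=\fR(\ul X^{(n)})\oplus1\ne0.$$
On the other hand, $\ul X'$ lies on the hypersurface $H=\{\det X_d=0\}$ of level $n+1$, which is irreducible over $\overline\KK$. By \eqref{eq:G}, $G_{n+1}$ is invertible on a dense open subset of $H$, and $\fR[n+1]$ vanishes there. Being regular at $\ul X'$, it vanishes at $\ul X'$ as well. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:sharp}
We have $\nu_d(\ell)=n_0(\ell)$ for $d\ge\max(\ell-1,2)$. For all $d\ge2$ and $\ell\ge3$, we have $\frac{d-1}{d+1}(\ell-2)<\nu_d(\ell)\le\ell-1$.
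\end{cor}
\begin{proof}
The function $n_0$ is non-decreasing, so Theorem \ref{thm:A} gives $\nu_d(\ell)\le n_0(\ell)$. This settles $\ell=1$.

For $\ell=2$ we use $\fR=x_1^{-1}x_2x_1$, a variant of Vol\v{c}i\v{c}'s example \cite[Example 2.1]{V1}. The system $x_1h_1=x_2h_2$, $h_2=x_1$ shows that its degree is at most $2$. The function $\fR[1]$ is a polynomial. However, the entries of $\fR[2]$ have least common denominator $\det\Xi_1$, so no expression for $\fR$ is defined at the origin. Hence $\nu_d(2)=2$.

Let $\ell\ge3$. If $d\ge\ell-1$, Theorem \ref{thm:example} with $n=\ell-2$ gives a function of degree at most $\ell$, so $\nu_d(\ell)\ge\ell-1$. For general $d$, take $n=\lfloor\frac{d-1}{d+1}(\ell-2)\rfloor$. Then
$$n+2\Big\lceil\frac n{d-1}\Big\rceil\le\frac{d+1}{d-1}\,n+2\le\ell.$$
So $\nu_d(\ell)\ge n+1$, by Theorem \ref{thm:example} if $n\ge1$ and trivially if $n=0$.
\end{proof}

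\begin{remark}
For fixed $d$, the two bounds on $\nu_d(\ell)$ differ asymptotically by the factor $\frac{d+1}{d-1}\le3$. We do not know whether the functions of Theorem \ref{thm:example} are asymptotically extremal, that is, whether $\nu_d(\ell)/\ell\to\frac{d-1}{d+1}$ as $\ell\to\infty$. No optimality is claimed for the bound $\ell/2$ in Theorem \ref{thm:half}.
\end{remark}

\end{document}
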